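\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\OPT{\operatorname{OPT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[Estimating the welfare of public projects]{Estimating the welfare of combinatorial public projects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The combinatorial public project problem asks for $k$ out of $m$ items that maximize the total value to a group of agents. It can be approximated within a constant factor for submodular valuations. For the next class in the usual hierarchy, the fractionally subadditive (XOS) valuations, the best known ratio has been $O(\sqrt m)$ since the work of Schapira and Singer in 2008. We determine the optimal exponent in both standard input models. When the valuations are listed explicitly, we give a deterministic $1.17\,m^{1/3}$ approximation, and an $O(m^{1/3})$ approximation under any matroid constraint. We show that a ratio of $m^{1/3-\epsilon}$ is impossible unless 3-SAT with $M$ clauses can be solved in randomized time $2^{O(M^c)}$ for some $c<1$. When the valuations are accessed through communication or demand queries, we raise the lower bound from $m^{1/4-\epsilon}$ to $\Omega(\sqrt{m/\log m})$, so the optimal exponent in that model is $1/2$.
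\end{abstract}

\maketitle

\section{Introduction}
Given $n$ agents with valuations $v_1,\ldots,v_n$ on the subsets of $[m]=\{1,\ldots,m\}$ and a budget $1\le k\le m$, the combinatorial public project problem is to find a set achieving
$$\OPT:=\max_{S\subseteq[m],\ |S|\le k}F(S),\qquad F(S):=\sum_{a=1}^n v_a(S).$$
The quantity $F(S)$ is called the welfare of $S$. The problem was introduced by Papadimitriou, Schapira, and Singer \cite{PSS}, and is the counterpart of the combinatorial auction for goods that are shared by everyone, such as the links of a network or the members of a committee. A valuation is XOS \cite{LLN} if it is a maximum of additive functions:
$$v_a(S)=\max_{w\in W_a}\sum_{i\in S}w(i),$$
where $W_a\subset\R_{\ge0}^m$ is a nonempty finite list. We call the vectors in these lists the rows of the instance. The XOS valuations are exactly the fractionally subadditive ones \cite{Feige09}, and they include all monotone submodular valuations. Unless stated otherwise, the rows are rational and are given as the input.

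The same objective arises in constraint satisfaction. In a bipartite Max 2-CSP, we may regard each left variable as an agent, each of its labels as a row, and each pair consisting of a right variable and a label as an item. The value of the instance is then the maximum welfare of a set with one item per right variable. Label Cover is the special case in which, along each constraint, the left label determines the right label.

A few cases of the problem are well understood. If $n$ is fixed, one can try every choice of one row per agent and solve the problem exactly. If all valuations are submodular, the greedy algorithm has ratio $e/(e-1)$ \cite{NWF}, which is optimal unless $\mathrm{P}=\mathrm{NP}$ \cite{Feige98}. In combinatorial auctions the same ratio is attainable for XOS valuations \cite{Feige09}, but public projects behave quite differently.

\subsection{Hardness Results}
Schapira and Singer \cite{SS} showed that approximating the welfare of subadditive agents within $m^{1/4-\epsilon}$ requires exponential communication. A communication bound does not limit algorithms that read the full lists of rows. For explicitly listed XOS valuations, Buchfuhrer, Schapira, and Singer \cite{BSS} gave a reduction from Label Cover, which under a standard complexity assumption rules out certain superconstant but subpolynomial ratios. A separate line of work, beginning with \cite{PSS}, proves lower bounds for truthful mechanisms. We impose no incentive constraints here.

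\subsection{Existing Algorithms}
By subadditivity, the best single item is a $k$ approximation, and the best part in a partition of $[m]$ into $\lceil m/k\rceil$ feasible sets is a $\lceil m/k\rceil$ approximation. Together these give the $O(\sqrt m)$ approximation of Schapira and Singer \cite{SS}, which needs only value queries. To our knowledge, no smaller exponent was known for XOS valuations in either model.

For several related problems, a ratio obtained by balancing two crude estimates has been improved by adding candidates built from individual rows or neighborhoods. Feige, Kortsarz, and Peleg \cite{FKP} did this for densest $k$-subgraph. Charikar, Hajiaghayi, and Karloff \cite{CHK} did it for Max 2-CSP, where their ratio is the cube root of the total number of labels on both sides. This is the closest earlier algorithm to ours. Guth, Maldague, and Urschel \cite{GMU} use all rows of a matrix as test vectors to improve on interpolation for the $2\to q$ norm. We also use one test vector for each row. The additional requirements here are that the ratio be independent of the numbers of agents and rows, and that the test vectors respect the constraint for arbitrary weights.

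\subsection{Our Results}
Our first result improves the exponent from $1/2$ to $1/3$.

\begin{theorem}\label{thm:card}
For explicitly listed XOS valuations, there is a deterministic polynomial time algorithm that finds a set $S$ with $|S|\le k$ and
$$F(S)\ge\Big(\frac{e}{e-1}\,m\Big)^{-1/3}\OPT.$$
\end{theorem}

The constant $(e/(e-1))^{1/3}$ is less than $1.17$, so the gain is visible at moderate sizes; see Table \ref{tab}. With a larger constant, the budget can be replaced by any matroid.

\begin{theorem}\label{thm:matroid}
For explicitly listed XOS valuations and a matroid on $[m]$ given by an independence oracle, there is a deterministic polynomial time $(32m)^{1/3}$ approximation for the maximum welfare of an independent set.
\end{theorem}

In particular, a bipartite Max 2-CSP with nonnegative weights can be approximated within a constant times the cube root of the number of variable--label pairs on its smaller side, however large the other side is.

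\begin{table}[t]
\centering
\begin{tabular}{|l||r|r|r|r|r|}
\hline $m=$ & $10^3$ & $10^4$ & $10^5$ & $10^6$ & $10^9$\\
\hline\hline $\sqrt m$ & 32 & 100 & 317 & 1000 & 31623\\
\hline Theorem \ref{thm:card} & 12 & 26 & 55 & 117 & 1166\\
\hline
\end{tabular}
\vspace{3mm}
\caption{Worst-case approximation ratios, rounded up.}
\label{tab}
\end{table}

Our main lower bound shows that the exponent $1/3$ cannot be improved.

\begin{theorem}\label{thm:hard}
Suppose that, for some $\epsilon>0$, a randomized polynomial time algorithm approximates the public project problem with explicitly listed XOS valuations within $m^{1/3-\epsilon}$. Then, for some $c<1$, satisfiability of 3-CNF formulas with $M$ clauses can be decided with bounded error in randomized time $2^{O(M^c)}$.
\end{theorem}

This lower bound is conditional, and it is not an NP-hardness result. The assumption that no such algorithm for 3-SAT exists is a weakening of the randomized exponential time hypothesis \cite{IPZ}, as it permits running times of the form $2^{M^{1-o(1)}}$. The hard instances are Label Cover instances, so $1/3$ is also the optimal exponent for Label Cover when the ratio is measured by the number of variable--label pairs on the right side.

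The algorithm of Theorem \ref{thm:card} reads every row. Our last result, which is unconditional, shows that some such access is necessary. Here each agent knows only its own valuation, and the agents communicate on a shared blackboard.

\begin{theorem}\label{thm:comm}
Let $r$ be an integer with $4\log_2m\le r\le m/64$, and let $n=m$ and $k=\lceil\sqrt{mr}\,\rceil$. Any randomized protocol for XOS valuations that achieves a ratio smaller than $\frac1{24}\sqrt{m/r}$ with probability at least $2/3$ communicates $\Omega(2^r/m^2)$ bits.
\end{theorem}

Taking $r$ to be a large multiple of $\log m$, we see that polynomial communication, or polynomially many value and demand queries, cannot give a ratio of $o(\sqrt{m/\log m})$. This closes the gap between the exponents $1/4$ and $1/2$ left by \cite{SS}.

Section \ref{sec:alg} proves the inequality behind Theorems \ref{thm:card} and \ref{thm:matroid}, deduces both theorems, and gives two examples. Section \ref{sec:lower} proves Theorems \ref{thm:hard} and \ref{thm:comm}.

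\section{Estimating the Optimal Welfare}\label{sec:alg}

Let $\mathcal I$ be the family of independent sets of a matroid on $[m]$. After deleting loops, we may assume that $\mathcal I$ contains all singletons. Let $P$ be the convex hull of the indicator vectors of the sets in $\mathcal I$. We extend the welfare to $P$ by
$$F(z)=\sum_{a=1}^n\max_{w\in W_a}\langle w,z\rangle.$$
Any $z\in P$ can be rounded without loss. Indeed, choose for each agent a row $w_a$ attaining this maximum, and let $S\in\mathcal I$ have maximum weight with respect to $\sum_aw_a$. Then $F(S)\ge\sum_a\langle w_a,z\rangle=F(z)$. It therefore suffices to find a good test vector in $P$.

Our first test comes from the function
$$G(S)=\sum_{a=1}^n\max_{i\in S}v_a(\{i\}),\qquad G(\emptyset)=0,$$
which is monotone and submodular and satisfies $G\le F$. The other tests are defined by an approximate form of proportional fairness \cite{Kelly}. Given $u\in\R^m_{\ge0}$, we say that $z\in P$ is \emph{$\theta$-fair for $u$} if $z$ is positive on the support of $u$ and
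$$\sum_{i\in K}\frac{u(i)}{z(i)}\le\theta\sum_{i=1}^mu(i)\qquad\text{for all}\quad K\in\mathcal I,$$
where terms with $u(i)=0$ are omitted. We write $w\circ x$ for the entrywise product of two vectors.

\begin{lemma}\label{lm:key}
Let $x$ be $\theta$-fair for the all-ones vector, and, for each row $w$, let $z_w$ be $\theta$-fair for $w\circ x$. Then
$$F(K)^3\le\theta^2m\;G(K)\,F(x)\,\max_wF(z_w)\qquad\text{for all}\quad K\in\mathcal I.$$
\end{lemma}

\begin{proof}
We may assume that $K$ is nonempty. For each agent choose a row $w_a\in W_a$ that attains $v_a(K)$, and set
$$c=\sum_aw_a,\qquad M_a=\max_{i\in K}w_a(i),\qquad R_a=\langle w_a,x\rangle,\qquad A=\max_wF(z_w).$$
Then $F(K)=\sum_{i\in K}c(i)$ and $\sum_aM_a\le G(K)$. Also $\langle c,z\rangle\le F(z)$ for every $z\in P$, and in particular $\sum_aR_a\le F(x)$.

Fix $a$ and write $z=z_{w_a}$. By the Cauchy--Schwarz inequality and the fairness of $z$,
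$$\Big[\sum_{i\in K}\sqrt{c(i)\,w_a(i)\,x(i)}\Big]^2\le\Big[\sum_{i\in K}c(i)z(i)\Big]\Big[\sum_{i\in K}\frac{w_a(i)x(i)}{z(i)}\Big]\le\theta AR_a.$$
Since $w_a(i)\le\sqrt{M_a\,w_a(i)}$ for $i\in K$, it follows that
$$\sum_{i\in K}w_a(i)\sqrt{c(i)x(i)}\le\sqrt{\theta AM_aR_a}.$$
Summing over $a$ and applying Cauchy--Schwarz again gives
$$\sum_{i\in K}c(i)^{3/2}x(i)^{1/2}\le\sqrt{\theta A\,G(K)\,F(x)}.$$
Finally, H\"older's inequality and the fairness of $x$ give
\begin{align*}
F(K)^3&\le\Big[\sum_{i\in K}c(i)^{3/2}x(i)^{1/2}\Big]^2\sum_{i\in K}\frac1{x(i)}\\
&\le\theta A\,G(K)\,F(x)\cdot\theta m.\qedhere
\end{align*}
\end{proof}

Both algorithms evaluate $F$ at $x$, at every $z_w$, and at the set $S_0$ found by the greedy algorithm for $G$. They then round the best of these vectors. If $G(K)\le\beta\,G(S_0)$ for all $K\in\mathcal I$, then $G(K)\le\beta F(S_0)$, and Lemma \ref{lm:key} shows that the approximation ratio is at most
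\begin{equation}\label{eq:ratio}
(\beta\,\theta^2m)^{1/3}.
\end{equation}
It remains to compute fair vectors.

\begin{proof}[Proof of Theorem \ref{thm:card}]
For a cardinality constraint we may take $\beta=e/(e-1)$ \cite{NWF}. We show that $\theta=1$ is possible. If $u$ has at most $k$ nonzero entries, the indicator vector of its support is $1$-fair. Otherwise, by sorting the entries, find $\lambda>0$ with $\sum_i\min\{u(i),\lambda\}=k\lambda$, and set $z(i)=\min\{1,u(i)/\lambda\}$. Then $z\in P$, and for $|K|\le k$,
$$\sum_{i\in K}\frac{u(i)}{z(i)}\le\sum_{i\in K}\max\{u(i),\lambda\}\le k\lambda+\sum_{i=1}^m(u(i)-\lambda)_+=\sum_{i=1}^mu(i).$$
The theorem follows from \eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matroid}]
For a matroid we may take $\beta=2$ \cite{FNW}. We show that $\theta=4$ is possible when $m\ge3$; smaller instances are solved directly. Let $U=\sum_iu(i)$, and start with counters $d(i)=1$. In each round $j=1,\ldots,m^3$, find $K_j\in\mathcal I$ maximizing $\sum_{i\in K_j}u(i)/d(i)$, call this maximum $g_j$, and then add one to the counters in $K_j$.

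Item $i$ contributes at most $u(i)(1+\frac12+\cdots+\frac1{m^3})$ to $\sum_jg_j$, so
$$\sum_jg_j\le(1+3\ln m)\,U\le4U\ln m.$$
Since $\sum_{j=m}^{m^3}1/j\ge2\ln m$, some $j\ge m$ satisfies $jg_j\le2U$. Let $d$ be the vector of counters at the start of that round, and let $z=d/(m+j-1)$. This is the average of the indicator vectors of the $m$ singletons and of $K_1,\ldots,K_{j-1}$, so $z\in P$. For every $K\in\mathcal I$,
$$\sum_{i\in K}\frac{u(i)}{z(i)}\le(m+j-1)g_j\le2jg_j\le4U.$$
The theorem follows from \eqref{eq:ratio}.
\end{proof}

\subsection{Examples}
We first show that the row tests are needed. Let $n=k\ge3$, and divide $m=k(k+1)$ items into sets $K,D_1,\ldots,D_k$ of size $k$. Give agent $a$ the two rows $1_K$ and $2\cdot1_{D_a}$. The greedy algorithm for $G$ takes one item of $K$ and then one item from each of $k-1$ sets $D_a$, for a welfare of $2k-1$. Rounding the uniform vector $x$ selects $k$ items outside $K$, for a welfare of $2k$. Both lose a factor of order $\sqrt m$ against $F(K)=k^2$. The test vector of the row $1_K$ is $1_K$ itself.

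Next, Lemma \ref{lm:key} can hold with equality. Let $q$ be prime, $m=q^3$, and $k=q^2$, and identify a set $K$ of $k$ items with the plane $\mathbb F_q^2$. Take one agent for each of the $q^2$ nonvertical lines, whose only row is the indicator vector of that line. Then $F(K)=q^3$ and $G(K)=q^2$. The vectors $x=(1/q,\ldots,1/q)$ and $z_w=w$ are $1$-fair, and $F(x)=F(z_w)=q^2$. Both sides of the inequality equal $q^9$. The hard instances of the next section have approximately these proportions: $k\approx m^{2/3}$, and each row has about $m^{1/3}$ nonzero entries.

\section{Matching Lower Bounds}\label{sec:lower}

In both proofs we use the following form of the Chernoff bound. If $X$ is a sum of independent indicator variables, then
\begin{equation}\label{eq:chernoff}
\Pr[X\ge\lambda]\le2^{-\lambda}\qquad\text{whenever}\quad\lambda\ge6\,\E X.
\end{equation}

\subsection{From Satisfiability to Public Projects}
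We start from the nearly linear size PCP theorem of Dinur \cite{Dinur}, which builds on \cite{BS}, combined with the degree reduction of \cite{PY}.

\begin{theorem}[Dinur]\label{thm:pcp}
There are constants $\gamma>0$ and $\Delta$, a finite alphabet $\Sigma$, and a polynomial time reduction with the following properties. It maps a 3-CNF formula with $M$ clauses to a simple graph on $N\le M(\log M)^{O(1)}$ vertices, with maximum degree at most $\Delta$ and a binary constraint over $\Sigma$ on each edge. If the formula is satisfiable, some assignment of values in $\Sigma$ to the vertices satisfies every constraint. Otherwise, every assignment violates at least $\gamma N$ constraints.
\end{theorem}

The reduction groups the vertices into sets of size about $\sqrt N$, as in the birthday repetition of Aaronson, Impagliazzo, and Moshkovitz \cite{AIM}, and compares assignments to different groups, as in the work of Dinur and Manurangsi \cite{DM}. The analysis uses the conditioning argument of \cite{BRS,RT}; entropy is used for a similar purpose in \cite{BKRW}. Each agent holds slightly fewer than $\sqrt N$ groups, so that its rows can be listed in subexponential time. Random hashing then reduces the number of items to a polynomial in $N$.

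Fix an integer $t\ge4$ and let $\eta=1/t$. Implied constants may depend on $t,\gamma,\Delta$, and $\Sigma$, and we assume throughout that $N$ is large. Choose a prime $p$ with $N\le p^2\le4N$, and place the vertices at distinct points of $\mathbb F_p^2$ uniformly at random. By a line we mean one of the $p^2$ nonvertical lines. With probability $1-o(1)$,
\begin{equation}\label{eq:sparse}
\text{the union of any two lines spans $O(\ln p)$ edges.}
\end{equation}
To see this, let $j=\lceil\ln p\rceil$. The probability that a fixed set of at most $2p$ points spans a matching with $j$ edges is at most
$$\frac{(\Delta N/2)^j}{j!}\Big(\frac2p\Big)^{2j}\le\frac{(2\Delta)^j}{j!}=o(p^{-4}).$$
There are at most $p^4$ pairs of lines, and a graph of maximum degree $\Delta$ with no such matching has at most $2\Delta j$ edges. We fix a placement satisfying \eqref{eq:sparse}.

A \emph{labeled line} is a line together with an assignment of values in $\Sigma$ to the vertices on it. Two labeled lines are \emph{compatible} if no constraint is violated when one of its endpoints takes its value from the first and the other takes its value from the second. Set $B=\lceil(\ln p)^3\rceil$. The next lemma shows that, for an unsatisfiable formula, polynomially many labeled lines can label only a tiny fraction of the $p^{2B}$ tuples of $B$ lines compatibly.

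\begin{lemma}\label{lm:cliques}
Suppose that every assignment violates at least $\gamma N$ constraints. Let $\mathcal U$ be a set of at most $p^{3t+1}$ labeled lines. Let $\mathcal T$ be the set of ordered $B$-tuples of distinct lines that have pairwise compatible labelings in $\mathcal U$. Then
$$|\mathcal T|\le p^{(1+\eta/2)B}.$$
\end{lemma}

\begin{proof}
Suppose not. We first construct a distribution $\nu$ on labeled lines such that
\begin{enumerate}
\item[(i)] each line has total probability at most $p^{-1-\eta/32}$, and
\item[(ii)] two independent samples are incompatible with probability $O((\ln p)^{-2})$.
\end{enumerate}

Fix a pairwise compatible labeling from $\mathcal U$ for every tuple in $\mathcal T$. Choose a uniformly random tuple, label it, and permute its entries uniformly at random. This gives an exchangeable sequence $X_1,\ldots,X_B$ of pairwise compatible elements of $\mathcal U$. Since $\mathcal T$ is closed under permutations, the tuple $(\ell_1,\ldots,\ell_B)$ of underlying lines is uniform on $\mathcal T$.

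Let $C=3t+1$ and $J=\lfloor\eta B/(4C)\rfloor$, and use natural logarithms for entropy. By exchangeability,
$$I(X_{j+1};X_{j+2}\mid X_{\le j})=H(X_{j+1}\mid X_{\le j})-H(X_{j+2}\mid X_{\le j+1}).$$
The sum of these terms over $0\le j<J$ telescopes and is at most $H(X_1)\le C\ln p$. Hence, for some $j<J$,
\begin{equation}\label{eq:info}
I(X_{j+1};X_{j+2}\mid X_{\le j})\le\frac{C\ln p}{J}=O((\ln p)^{-2}).
\end{equation}
By subadditivity and exchangeability,
$$(1+\eta/2)B\ln p\le H(\ell_1,\ldots,\ell_B)\le JC\ln p+B\,H(\ell_{j+1}\mid X_{\le j}),$$
so $H(\ell_{j+1}\mid X_{\le j})\ge(1+\eta/4)\ln p$. The entropy of a line never exceeds $2\ln p$. Thus, with probability at least $\eta/8$ over the value of $X_{\le j}$, the conditional law of $\ell_{j+1}$ has entropy at least $(1+\eta/8)\ln p$. By \eqref{eq:info} and Markov's inequality, we can fix such a value for which the mutual information of $X_{j+1}$ and $X_{j+2}$ is still $O((\ln p)^{-2})$.

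Let $\mu$ be the common conditional law of $X_{j+1}$ and $X_{j+2}$, and let $\delta$ be the probability that two independent samples from $\mu$ are incompatible. The conditional joint law is supported on compatible pairs, so its relative entropy with respect to $\mu\otimes\mu$ is at least $-\ln(1-\delta)\ge\delta$. Therefore $\delta=O((\ln p)^{-2})$.

Call a line light if its probability under $\mu$ is at most $p^{-1-\eta/16}$, and let $\pi$ be the total probability of the light lines. At most $p^{1+\eta/16}$ lines are not light, so
$$(1+\eta/8)\ln p\le\ln2+(1-\pi)(1+\eta/16)\ln p+2\pi\ln p.$$
This gives $\pi\ge\eta/32$ for large $p$. Let $\nu$ be $\mu$ conditioned on the line being light. Conditioning multiplies probabilities by at most $32/\eta$, so $\nu$ satisfies (i) and (ii).

We now decode an assignment from $\nu$. For a point $\xi$, let $f(\xi)$ be the probability that a line drawn from $\nu$ contains $\xi$. Then $\sum_\xi f(\xi)=p$. Distinct lines share at most one point, so for independent samples $\ell,\ell'$, property (i) gives
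$$\sum_\xi\Big(f(\xi)-\frac1p\Big)^2=\E|\ell\cap\ell'|-1\le p\Pr[\ell=\ell']\le p^{-\eta/32}.$$
Call a vertex $\xi$ good if $f(\xi)\ge1/(2p)$. All but $4p^{2-\eta/32}=o(N)$ vertices are good. For each good $\xi$, choose $\sigma(\xi)\in\Sigma$ so that a sample from $\nu$ contains $\xi$ and gives it the value $\sigma(\xi)$ with probability at least $1/(2p|\Sigma|)$. Extend $\sigma$ arbitrarily to the other vertices. As the degrees are bounded, $\sigma$ violates at least $\gamma N/2$ constraints with two good endpoints.

Orient these edges arbitrarily, and draw $X$ and $X'$ independently from $\nu$. Let $Z$ count the edges $(\xi,\xi')$ among them for which $X$ gives $\xi$ the value $\sigma(\xi)$ and $X'$ gives $\xi'$ the value $\sigma(\xi')$. Then
$$\E Z\ge\frac{\gamma N}{2}\cdot\frac1{4p^2|\Sigma|^2}\ge\frac{\gamma}{32|\Sigma|^2}.$$
On the other hand, $Z=0$ when $X$ and $X'$ are compatible, and $Z=O(\ln p)$ always, by \eqref{eq:sparse}. So (ii) gives $\E Z=O(1/\ln p)$, a contradiction.
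\end{proof}

We now define the public project instance. Set
$$s=\lfloor p^{1-\eta}\rfloor,\qquad k=\binom{p^2}{t},\qquad y=\binom st,\qquad q=p^t,\qquad m=kq.$$
Note that $y\le q$ and $p^t\le m\le p^{3t}$.

A \emph{block} is a set of $t$ distinct lines, and a \emph{pattern} is a block with a labeling of each of its lines. The items are the $m$ pairs consisting of a block and an element of $[q]$, and the budget is $k$, the number of blocks. Independently for each pattern $\omega$, let $h(\omega)$ be a uniformly random item among the $q$ items of its block.

There is one agent for each set $a$ of $s$ lines. This agent has one row for each assignment $\tau$ to the vertices on its lines that satisfies all constraints among those vertices. If some agent has no such assignment, the formula is unsatisfiable and we stop. Restricting $\tau$ to the blocks $b\subseteq a$ gives a set $\Omega(a,\tau)$ of $y$ patterns, and the row is the indicator vector of the $y$ distinct items $h(\omega)$, $\omega\in\Omega(a,\tau)$. The total number $L$ of rows satisfies
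\begin{equation}\label{eq:size}
L\le p^{2s}|\Sigma|^{sp}=2^{O(p^{2-\eta})}.
\end{equation}

For a set $S$ of items, let $S_b$ be its part in block $b$, and let
$$e_a(S)=\frac1q\sum_{b\subseteq a}|S_b|.$$
For fixed $S$, this is the expected number of patterns of any one row of agent $a$ that $h$ sends into $S$. Even when $S$ is chosen after $h$, large deviations from this expectation are caused by a short list of patterns.

\begin{lemma}\label{lm:hash}
With probability $1-o(1)$ over $h$, the following holds. For every set $S$ of at most $k$ items, there is a set $T$ of at most $ky$ patterns such that
$$\big|\{\omega\in\Omega(a,\tau)\setminus T:h(\omega)\in S\}\big|\le p^2+6e_a(S)\qquad\text{for all rows }(a,\tau).$$
\end{lemma}

\begin{proof}
Given $S$, start with $T=\emptyset$. As long as some row violates the inequality, add all its patterns to $T$. It is enough to show that this stops before $k$ rows have been used. Otherwise, there are rows $(a_1,\tau_1),\ldots,(a_k,\tau_k)$ for which the number $X$ of patterns in $\bigcup_j\Omega(a_j,\tau_j)$ sent into $S$ satisfies
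$$X\ge kp^2+6\sum_{j=1}^ke_{a_j}(S).$$
For a fixed set $S$ and a fixed sequence of pairs $(a_j,\tau_j)$, the variable $X$ is a sum of independent indicators with $\E X\le\sum_je_{a_j}(S)$. By \eqref{eq:chernoff}, the displayed event has probability at most $2^{-kp^2}$. There are at most $((m+1)L)^k$ choices of the set and the sequence, and $(m+1)L\,2^{-p^2}=o(1)$ by \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Choose $t>\max\{3,1/\epsilon\}$, apply Theorem \ref{thm:pcp}, and build the instance above. Let $n$ be its number of agents.

If the formula is satisfiable, a satisfying assignment determines one pattern in each block. The images of these patterns under $h$ form a set of $k$ items, which has value $y$ for every agent. Thus $\OPT=ny$.

Suppose that the formula is unsatisfiable. With probability $1-o(1)$, both \eqref{eq:sparse} and the conclusion of Lemma \ref{lm:hash} hold. Let $|S|\le k$, take $T$ from Lemma \ref{lm:hash}, and let $\mathcal U$ be the set of labeled lines that occur in the patterns of $T$. Then $|\mathcal U|\le tky\le p^{3t+1}$, so Lemma \ref{lm:cliques} applies. Call an agent exceptional if it contains all the lines of some tuple in $\mathcal T$. The fraction of exceptional agents is at most
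$$|\mathcal T|\,(s/p^2)^B\le p^{-\eta B/2}\le1/y.$$

Let $a$ be an agent that is not exceptional. The $s$ labeled lines determined by any of its rows are pairwise compatible, so fewer than $B$ of them lie in $\mathcal U$. Hence at most $B^t$ patterns of that row lie in $T$, and
$$v_a(S)\le B^t+p^2+6e_a(S).$$
An exceptional agent has $v_a(S)\le y$. Each block is contained in a $y/k$ fraction of the agents, so the average of $e_a(S)$ over all agents is $y|S|/(kq)\le1$. Altogether,
$$F(S)/n\le B^t+p^2+6+1\le2p^2.$$

The ratio between the two cases is at least
$$\frac{y}{2p^2}=\Omega(p^{t-3})=\Omega(m^{1/3-1/t}),$$
which exceeds $m^{1/3-\epsilon}$ for large $N$. We can therefore decide satisfiability with bounded error by running the approximation algorithm and comparing its answer with $2p^2n$. By \eqref{eq:size}, building the instance and running the algorithm take time $2^{O(N^{1-\eta/2})}$, which is at most $2^{O(M^{1-\eta/3})}$.
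\end{proof}

This instance is also a Label Cover instance. The agents are the left variables, the blocks are the right variables with alphabet $[q]$, and $h$ defines the projections. The solution in the satisfiable case takes one item from each block, so the same gap holds when only such sets are allowed.

\subsection{From Lists to Queries}
In the multiparty disjointness problem, $n$ players hold sets $Y_1,\ldots,Y_n\subseteq[D]$. Either the sets are pairwise disjoint, or they all share one element and are otherwise disjoint. Bar-Yossef, Jayram, Kumar, and Sivakumar \cite{BJKS} proved that distinguishing these cases with bounded error requires $\Omega(D/n^2)$ bits of communication. Reducing from disjointness is the standard approach to welfare lower bounds; see Nisan \cite{Nisan}. We apply it to a set system in which no feasible set has a large total intersection with $n$ distinct members.

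\begin{proof}[Proof of Theorem \ref{thm:comm}]
Let $D=2^r$. Our assumptions give $8r\le k\le m$ and $k^2\le2mr$. Choose $A_1,\ldots,A_D\subseteq[m]$ by placing each item in each set independently with probability $k/m$. The probability that some $A_j$ has fewer than $k/2$ items is at most $2^re^{-k/8}\le(2/e)^r<1/2$.

For a fixed $S$ with $|S|\le k$ and fixed distinct indices $j_1,\ldots,j_m$, the sum $\sum_a|S\cap A_{j_a}|$ is a sum of independent indicators with mean at most $k^2\le2mr$. By \eqref{eq:chernoff}, it reaches $12mr$ with probability at most $2^{-12mr}$. There are at most $2^{m+mr}$ choices of $S$ and the indices. We can therefore fix sets $A_j$, each of size at least $k/2$, such that
\begin{equation}\label{eq:spread}
\sum_{a=1}^m|S\cap A_{j_a}|<12mr
\end{equation}
for all such $S$ and $j_1,\ldots,j_m$.

Given a disjointness instance with $m$ players, let
$$v_a(S)=\max_{j\in Y_a}|S\cap A_j|,$$
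with $v_a=0$ if $Y_a$ is empty. These valuations are XOS. If the sets $Y_a$ are pairwise disjoint, \eqref{eq:spread} gives $\OPT<12mr$. If they share an element $j$, a largest feasible subset of $A_j$ has welfare at least $mk/2$. In that case, a protocol with ratio smaller than $\frac1{24}\sqrt{m/r}$ returns a set with welfare greater than $12mr$. The agents can announce their values for this set with $O(m\log m)$ further bits, and so solve disjointness. The protocol must therefore use $\Omega(2^r/m^2)-O(m\log m)$ bits, which is $\Omega(2^r/m^2)$ because $2^r\ge m^4$.
\end{proof}

For these valuations, the answer to a value or demand query can be written with $O(m)$ bits. A query algorithm with the same ratio thus needs $\Omega(2^r/m^3)$ queries.

\end{document}
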